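\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The threshold for coupled degenerate systems]{Common Carleman weights and the sharp threshold for null controllability of coupled degenerate systems in several dimensions}
\author{Claude}
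\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider coupled parabolic equations in dimension $N\ge2$ whose diffusion matrices degenerate at the boundary, each with its own normal order $\alpha_i$ and tangential order $\beta_i$. We find the threshold on these orders for null controllability with arbitrary bounded couplings. Below it, all the equations satisfy a Carleman estimate with the same weight, and one force in any open set controls the system in any time, under the usual sign condition in the control region. Above it, for the model operators, an arbitrarily small real coupling destroys null controllability in every time. This happens even if every equation carries a force and is null controllable on its own. For purely normal degeneracy the threshold is $\max_i(2-\alpha_i)=4\min_i(2-\alpha_i)$.
\end{abstract}
\maketitle

\section{Introduction}

We ask when a single force $h$ can drive to rest the system of $n\ge1$ equations
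\begin{align}
&\partial_tu-\cL u+Bu=h\,1_\omega\,e_1 &&\text{in } Q=(0,T)\times\Omega,\label{sys}\\
&u(0)=u_0 &&\text{in }\Omega.\label{sys0}
\end{align}
Here $\Omega$ is a bounded connected smooth open subset of $\R^N$ or of $\R\times\T^{N-1}$, with $N\ge2$ and $\T=\R/2\pi\mathbb Z$. The set $\omega\Subset\Omega$ is open and nonempty, $e_1=(1,0,\dots,0)$, and $B=(b_{ij})$ is a real matrix with entries in $L^\infty(Q)$. The operator $\cL$ is diagonal, and its entries $L_i=\dive(A_i\nabla\,\cdot)$ degenerate on the boundary. The model to keep in mind is
\begin{equation}\label{model}
L_i=\partial_x(x^{\alpha_i}\partial_x)+x^{\beta_i}\Delta_y,\qquad 0\le\alpha_i<2,\quad \beta_i\ge0,
\end{equation}
on $(0,1)\times\T^{N-1}$. The general class and the boundary conditions are described in Section~2.

For one equation on an interval, the Carleman estimates of \cite{ACF,CMV08} give null controllability for all $\alpha<2$. Cannarsa, Martinez and Vancostenoble \cite{CMV16} extended them to plane domains for purely normal degeneracy, that is, $\beta=0$; see \cite{AAF} for a square. Tangential degeneracy has been treated mainly in product geometries. For the Grushin operator $\partial_x^2+|x|^{\beta}\partial_y^2$, Beauchard, Cannarsa and Guglielmi \cite{BCG} found the threshold $\beta=2$ by Fourier decomposition. Model equations in which all directions degenerate are studied in the recent preprints \cite{YGZ,CD}.

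For nondegenerate systems, different diffusion matrices are no obstacle, because the weight of Fursikov and Imanuvilov \cite{FI} suits all of them at once \cite{GT,survey}. The degenerate theory is mostly one-dimensional. It covers cascades with equal \cite{CT} or different \cite{cascade} exponents, and systems with proportional diffusions \cite{FM,AFM}. Ait Ben Hassi, Ammar Khodja, Hajjaj and Maniar \cite{source} observed that a full coupling matrix calls for a weight common to all the equations. They built one for two weakly degenerate equations on an interval, $\alpha_1,\alpha_2<1$, and asked what happens when an equation is strongly degenerate.

One might expect that only the construction of the weight is at stake, and that the system is controllable as soon as each equation is. We show that in dimension $N\ge2$ this is false, and we locate the threshold. Put
\begin{equation}\label{exponents}
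\gamma_i=2-\alpha_i,\qquad \kappa_i=\frac{\gamma_i+\beta_i}{2},\qquad
\nu_i=\begin{cases}\gamma_i&\text{if }\beta_i>0,\\ 2\gamma_i&\text{if }\beta_i=0,\end{cases}
\end{equation}
and consider the condition
\begin{equation}\label{cond}
\max_i\kappa_i<\min_i\nu_i .
\end{equation}
\begin{itemize}
\item If \eqref{cond} holds, the operators $L_i$ have a common Carleman weight (Theorem~\ref{thm:carleman}). The system is then null controllable in any time, from any $\omega$, for every bounded $B$ that satisfies the usual cascade condition in some open subset of $\omega$ (Theorem~\ref{thm:null}).
\item If $\max_i\kappa_i>\min_i\nu_i$, then for the operators \eqref{model} an arbitrarily small coupling near the boundary prevents null controllability in every time, even with a force in each equation (Theorem~\ref{thm:neg}).
\end{itemize}
We do not decide the case of equality. Here are four instances of \eqref{cond}.
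\begin{enumerate}
\item If all $\beta_i$ vanish, we have the direct analogue of the system of \cite{source}, with operators of the type considered in \cite{CMV16}. The condition reads
\[
\max_i(2-\alpha_i)<4\min_i(2-\alpha_i).
\]
So the heat equation can be coupled with a degenerate equation if $\alpha<3/2$. For $3/2<\alpha<2$ the pair can fail to be null controllable, although each of its equations is.
\item For the heat equation coupled with an equation with $\beta>0$ and $\alpha+\beta<2$, the condition is $\alpha<1$. Here the line between weak and strong degeneracy is the true threshold.
\item For the isotropic operators $\dive(d^{\alpha_i}\nabla\,\cdot)$, where $d$ is the distance to the boundary, the condition is $\max_i\alpha_i<1$.
\item For $n=1$ it is $\alpha+\beta<2$. As far as we know, even this case is new for general domains and bounded time-dependent potentials when $\beta>0$.
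\end{enumerate}

The two exponents have a simple meaning. Keeping a solution of the $j$th equation, with a bounded potential, in a boundary layer of width $\delta$ for a unit time costs a factor of about $\exp(-\delta^{-\nu_j})$. A solution of the $i$th equation that is fed in this layer can be as small as $\exp(-\delta^{-\kappa_i})$ in the interior. A coupling lets one equation do the first job and another do the second.

Our weight is proportional to $x^k$ outside a shrinking boundary layer, with $k$ between the two sides of \eqref{cond}. The use of one power for all the equations is the idea of \cite{source}. Inside the layer we give each equation back its own profile $x^{2-\alpha_i}$ from \cite{ACF,CMV08}. The layer is so thin that this changes the exponential weight only by a bounded factor, and no sharp Hardy constant is needed. The counterexample glues exact solutions, each cut off where another one dominates. This principle is due to Cohen and Pli\'s, see \cite{Plis,Hor}. It was used by Meshkov \cite{Mesh} and brought to observability in \cite{DZZ}. What is new here is the exchange between two different degeneracies.

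Section 2 fixes the functional setting. Section 3 proves the Carleman estimates, and Section 4 derives observability and null controllability. Section 5 constructs the counterexample. Two appendices contain an integration by parts and a lemma on ordinary differential equations.

\section{Well-posedness}

Let $\Gamma=\partial\Omega$. We fix $x_0\in(0,1]$ and a smooth diffeomorphism from $[0,x_0]\times\Gamma$ onto a neighbourhood of $\Gamma$ in $\overline\Omega$ that sends $(0,y)$ to $y$. For instance, $x$ may be the distance to $\Gamma$. In these coordinates Lebesgue measure is $J(x,y)\,dx\,dy$, with $J$ smooth and positive.

The matrices $A_i$ are smooth, symmetric and positive definite in $\Omega$. We write
\[
E_i(u,v)=A_i\nabla u\cdot\nabla v,\qquad E_i(u)=E_i(u,u),
\]
and we assume that for $0<x\le x_0$
\begin{equation}\label{structure}
E_i(u)=x^{\alpha_i}a_i(x,y)\,u_x^2+x^{\beta_i}G_i(x,y)(\nabla_yu,\nabla_yu),\qquad 0\le\alpha_i<2,\quad\beta_i\ge0 .
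\end{equation}
The function $a_i$ and the quadratic form $G_i$ are smooth and positive definite on $[0,x_0]\times\Gamma$. The exponents may vary from one connected component of $\Gamma$ to another. Condition \eqref{cond} is then required on each component, and we leave this dependence out of the notation. A component on which all exponents vanish, such as $\{x=1\}$ in \eqref{model}, satisfies \eqref{cond}.

Let $\cH_i$ be the closure of $C_c^\infty(\Omega)$ for the norm $(\int_\Omega u^2+E_i(u))^{1/2}$. We realize $L_i$ as the Friedrichs extension, with domain
\[
D(L_i)=\{u\in\cH_i:\ \dive(A_i\nabla u)\in L^2(\Omega)\}\subset H^2_{\rm loc}(\Omega).
\]
This is the usual choice: the Dirichlet condition if $\alpha_i<1$, and the natural condition otherwise. Two elementary facts will be used.

\begin{itemize}
\item[(F1)] Let $\phi\in C^\infty(\Omega)$. If $\phi$ and $E_i(\phi)$ are bounded, multiplication by $\phi$ preserves $\cH_i$. If $\dive(A_i\nabla\phi)$ is bounded too, it preserves $D(L_i)$.
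\item[(F2)] If $\alpha_i>1$, every bounded smooth function $\phi$ supported in the collar, with $E_i(\phi)$ integrable, lies in $\cH_i$. Indeed, a cut-off at distance $\eps$ from $\Gamma$ has energy $O(\eps^{\alpha_i-1})$.
\end{itemize}

Set $\cY_i=H^1(0,T;L^2(\Omega))\cap L^2(0,T;D(L_i))$, $\cY=\prod_i\cY_i$ and $\cH=\prod_i\cH_i$. Since $\cL$ is self-adjoint and nonpositive and $B$ is bounded, the following is standard.

\begin{proposition}\label{prop:wp}
For $u_0\in L^2(\Omega)^n$ and $F\in L^2(Q)^n$, the problem $\partial_tu-\cL u+Bu=F$, $u(0)=u_0$, has a unique solution in $C([0,T];L^2(\Omega)^n)\cap L^2(0,T;\cH)$. It depends continuously on $(u_0,F)$, and it belongs to $\cY$ if $u_0\in\cH$.
\end{proposition}

System \eqref{sys}--\eqref{sys0} is \emph{null controllable in time $T$} if for every $u_0\in L^2(\Omega)^n$ there is $h\in L^2(Q)$ such that $u(T)=0$. After reversing time, the adjoint system is
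\begin{equation}\label{adj}
\partial_tU_i-L_iU_i+\sum_{j=1}^n\check b_{ji}U_j=0,\qquad 1\le i\le n,
\end{equation}
where $\check b_{ji}(t)=b_{ji}(T-t)$.

\section{Carleman estimates}

Let
\[
\theta(t)=\frac{s}{t^m(T-t)^m},\qquad s\ge1,\quad m\ge2 .
\]
Then $\min\theta\to\infty$ as $s\to\infty$, and
\begin{equation}\label{theta}
|\theta'|\le C\theta^{1+1/m},\qquad|\theta''|\le C\theta^{1+2/m},
\end{equation}
with $C$ independent of $s$. The sign $\iint$ denotes integration over $Q$, and $\iint_O$ integration over $(0,T)\times O$.

We first treat one equation and drop the index $i$. Given functions $\Phi$, $f$ and $u$, put
\begin{gather*}
z=e^\Phi u,\qquad F=e^\Phi(u_t-Lu),\qquad Xz=E(\Phi,z),\qquad W=E(\Phi),\\
\cQ(z)=2E(z,Xz)-X(E(z)),\qquad \cR=W_t+\tfrac12\Phi_{tt}-f\Phi_t-\tfrac12f_t .
\end{gather*}
The second derivatives of $z$ cancel in $\cQ(z)$, which is a quadratic form in $\nabla z$. Both estimates below start from the inequality
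\begin{multline}\label{basic}
\iint\Big[\cQ(z)+fE(z)+(XW-fW)z^2\Big]+\iint\Big[zE(z,L\Phi+f)-(Xf)z^2+\cR z^2\Big]\\
\le\iint\big(\tfrac14F^2+fzF\big).
\end{multline}
It is proved in Appendix 1 for the two pairs $(\Phi,f)$ that we use.

\begin{proposition}\label{prop:bdry}
Let $\kappa<k<\min(\nu,2)$. There are $x_1\in(0,x_0)$ and $\eta\in(0,1]$, depending only on $L$ and $k$, with the following property. Let $T>0$, $m>2/\eta$, $c_0\ge1+1/k$ and $\psi_0=x^k/k-c_0$. Then there are $C$ and $s_0$ such that
\begin{equation}\label{carlb}
\iint\big(\theta^\eta u^2+\theta x^kE(u)\big)e^{2\theta\psi_0}\le C\iint|u_t-Lu|^2e^{2\theta\psi_0}
\end{equation}
for all $s\ge s_0$ and all $u\in\cY$ supported in $\{x\le x_1\}$.
\end{proposition}

\begin{proof}
Write $E(z)=pz_x^2+\cT(z)$, where $p=x^\alpha a$ and $\cT$ is the tangential part in \eqref{structure}. The hypothesis gives $\beta<\gamma$ and $\beta<2k-\gamma$. Put
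\[
c_*=\tfrac14\big(\min(\gamma,2k-\gamma)-\beta\big)\in(0,\tfrac12],\qquad \tau=\min(1,\gamma).
\]
We shall choose $x_1$, then a constant $K\ge1$, then $s_0$. In Steps 1--4 the constants depend only on $L$ and $k$.

\emph{Step 1: the weight.} Fix a smooth positive function $\rho_0$ on $[0,\infty)$ with $\rho_0(\xi)=1$ for $\xi\le1/2$, $\rho_0(\xi)=\xi$ for $\xi\ge2$, and $0\le\xi\rho_0'/\rho_0\le1$. Define
\[
\delta(t)=(K/\theta)^{1/k},\qquad\rho=\delta\rho_0(x/\delta).
\]
We take $s$ so large that $2\delta\le x_1$. Then $\max(x,\delta)\le\rho\le x_1$ for $x\le x_1$, and $\rho\le2x$ on the set $Z=\{x\ge\delta/2\}$. Let
\[
\Phi=\theta\psi_0+K\,\Xi(x/\delta),\qquad
\Xi(\xi)=\int_\xi^\infty\big(r^{k-1}-r^{\gamma-1}\rho_0(r)^{k-\gamma}\big)\,dr .
\]
The functions $\Xi$, $\xi\Xi'$ and $\xi^2\Xi''$ are bounded and vanish for $\xi\ge2$. In particular
\begin{equation}\label{equiv}
|\Phi-\theta\psi_0|\le CK .
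\end{equation}
We have $\Phi_x=\theta x^{\gamma-1}\rho^{k-\gamma}$. Hence, with $g=a\theta\rho^{k-\gamma}$,
\[
X=xg\,\partial_x,\qquad W=\frac{x^\gamma g^2}{a},\qquad
L\Phi=g\Big(1+(k-\gamma)\frac{x\rho_x}{\rho}+x\,\partial_x\log(aJ)\Big).
\]
Since $\theta\rho^k\ge K$,
\begin{equation}\label{gW}
\rho^{-\gamma}\le Cg/K\ \text{ everywhere},\qquad g\le4W/K\ \text{ on }Z.
\end{equation}

\emph{Step 2: the main terms.} Let $\lambda=\gamma+2(k-\gamma)x\rho_x/\rho$. This function lies between $\gamma$ and $2k-\gamma$, so $\lambda\ge\beta+4c_*$. Let $\cT_x$ be the form obtained by differentiating the coefficients of $\cT$. Then
\[
\cQ(z)=\big(2p(xg)_x-xgp_x\big)z_x^2-xg\,\cT_x(z)+2z_x\cT(z,xg).
\]
A direct computation gives
\[
2p(xg)_x-xgp_x=(\lambda+O(x))gp,\qquad x\cT_x(z)=(\beta+O(x))\cT(z),\qquad XW=(\lambda+O(x))gW .
\]
As $|\nabla_yg|\le Cg$, we also have
\[
|2z_x\cT(z,xg)|\le Cgx^\kappa(pz_x^2)^{1/2}\cT(z)^{1/2}\le c_*gpz_x^2+Cgx^{2\kappa}\cT(z).
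\]
Since $\tau\le\min(1,2\kappa)$, there is $C_1$ such that
\[
\cQ(z)\ge(\lambda-c_*-C_1x)gpz_x^2-(\beta+C_1\rho^\tau)g\cT(z),\qquad XW\ge(\lambda-C_1x)gW .
\]
Choose
\[
f=g\big(\beta+(C_1+2)\rho^\tau\big),
\]
and take $x_1$ so small that $C_1x_1+(C_1+2)x_1^\tau\le c_*$. Then the first integral in \eqref{basic} is at least $2c_*I$, where
\[
I=\iint g\big(pz_x^2+\rho^\tau\cT(z)+Wz^2\big).
\]

\emph{Step 3: an uncertainty inequality.} For small $x_1$ we have $\partial_x(xg^2J)\ge g^2J(\frac12-C1_Z)$. Multiply by $z^2$ and integrate by parts in $x$. The boundary term at $x=\eps$ tends to zero along a sequence, because $z^2$ is integrable. Since $pW=x^2g^2$, we have $2xg^2|zz_x|\le g(pz_x^2+Wz^2)$. With \eqref{gW} this yields
\begin{equation}\label{unc}
\iint g(g+W)z^2\le CI .
\end{equation}

\emph{Step 4: the spatial remainders.} Outside $Z$ the function $\rho$ does not depend on $x$. Therefore each of the functions $q=f$ and $q=L\Phi+f$ satisfies
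\[
|q|+|\nabla_yq|\le Cg,\qquad|q_x|\le Cg\,(1+x^{-1}1_Z).
\]
It follows that $pq_x^2+\rho^{-\tau}\cT(q)\le Cg^2\rho^{-\gamma}$. By \eqref{gW},
\[
|zE(z,L\Phi+f)|\le c_*g\big(pz_x^2+\rho^\tau\cT(z)\big)+\frac CKg^2z^2,\qquad
|Xf|\le Cx_1g^2+\frac CKgW .
\]
By \eqref{unc}, these two terms contribute at most $(c_*+Cx_1+C/K)I$ to \eqref{basic}. We now fix $x_1$ and $K$ so that this is at most $\frac32c_*I$.

\emph{Step 5: the time derivatives.} From here on the constants may also depend on $K$, $T$, $m$ and $c_0$. By \eqref{theta}, the bounds on $\Xi$, and $|\partial_t\log\rho|\le|\theta'|/(k\theta)$,
\begin{equation}\label{Rbound}
|\cR|\le C\theta^{2/m}\big(g+W+\theta+\theta f\big).
\end{equation}
Put $\nu'=\gamma$ if $\beta>0$, and $\nu'=\gamma+\tau$ if $\beta=0$. Then $f\le Cg\rho^{\nu'-\gamma}$. Moreover $k<\nu'\le2\gamma$, because $k<\min(\nu,2)$. Define
\[
\eta=\min(1,\ \gamma/k,\ \nu'/k-1).
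\]
We have $g\ge c(\theta\rho^k)\rho^{-\gamma}$ and $g+W\ge c(\theta\rho^k)^2\rho^{-\gamma}$. The second bound comes from $W$ on $Z$, and from $g$ outside $Z$, where $\theta\rho^k=K$. The numbers $\theta\rho^k$ and $\rho^{-k}$ are at least $1$ and their product is $\theta$. Thus $(\theta\rho^k)^j\rho^{-b}\ge\theta^{\min(j,b/k)}$ for $j,b\ge0$, and
\[
g\ge c\theta^\eta,\qquad g(g+W)\ge c\theta^{\min(3,2\gamma/k)}\ge c\theta^{1+\eta},\qquad
\frac{g(g+W)}{f}\ge c\theta^{\min(2,\nu'/k)}\ge c\theta^{1+\eta}.
\]
So \eqref{Rbound} gives $|\cR|\le C\theta^{2/m-\eta}g(g+W)$. By \eqref{unc}, $\iint|\cR|z^2\le\frac14c_*I$ for large $s$.

Now \eqref{basic} and \eqref{unc} give $\frac14c_*I\le\frac14\|F\|^2+CI^{1/2}\|F\|$, and so $I\le C\|F\|^2$. Finally, we have $g^2\ge c\theta^\eta$, $g\rho^\tau\ge c\theta x^k$ and $e^{2\Phi}E(u)\le2E(z)+2Wz^2$. Together with \eqref{unc} and \eqref{equiv}, these prove \eqref{carlb}.
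\end{proof}

In the interior we use the estimate of Fursikov and Imanuvilov. We include its short proof because we need a large exponent $m$. Given a nonempty open set $\omega_0\Subset\Omega$, the Morse function argument of \cite[Lemma 1.1]{FI} provides $\sigma\in C^\infty(\overline\Omega)$ with $\sigma>0$ in $\Omega$, $\sigma=0$ on $\Gamma$, and $\nabla\sigma\ne0$ on $\overline\Omega\setminus\omega_0$.

\begin{proposition}\label{prop:int}
Let $\mathcal K\subset\Omega$ be compact. There is $\lambda_0$ with the following property. Let $\lambda\ge\lambda_0$, $T>0$, $m\ge2$, and let $c_1$ be such that $\psi_1=e^{\lambda\sigma}-c_1\le-1$. Then there are $C$ and $s_0$ such that
\begin{equation}\label{carli}
\iint\big(\theta E(u)+\theta^3u^2\big)e^{2\theta\psi_1}\le C\iint|u_t-Lu|^2e^{2\theta\psi_1}+C\iint_{\omega_0}\theta^3u^2e^{2\theta\psi_1}
\end{equation}
for all $s\ge s_0$ and all $u\in\cY$ supported in $[0,T]\times\mathcal K$.
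\end{proposition}

\begin{proof}
Choose $\chi\in C_c^\infty(\omega_0)$, nonnegative and positive at the critical points of $\sigma$. Put $\vartheta=\theta e^{\lambda\sigma}$, and take $\Phi=\theta\psi_1$ and $f=\lambda^2\vartheta(E(\sigma)+\chi)$. On $\mathcal K$,
\[
\cQ(z)=2\lambda^2\vartheta E(z,\sigma)^2+O(\lambda\vartheta)E(z),\qquad
XW-fW=\lambda^4\vartheta^3E(\sigma)\big(E(\sigma)-\chi\big)+O(\lambda^3\vartheta^3).
\]
For fixed large $\lambda$, the first integrand in \eqref{basic} is therefore at least
\[
c\theta E(z)+c\theta^3z^2-C1_{\omega_0}\theta^3z^2 .
\]
The second integrand is $O(\theta|z|E(z)^{1/2}+\theta^{5/2}z^2)$, and $|fzF|\le F^2+C\theta^2z^2$. The terms in $z$ are absorbed for large $s$. Returning to $u$ gives \eqref{carli}.
\end{proof}

We now join the two estimates, for all the operators at once.

\begin{theorem}\label{thm:carleman}
Assume \eqref{cond}. Let $T>0$, and let $\omega_0\Subset\omega_1\Subset\Omega$ be nonempty open sets. There are constants $\eta>0$, $m$, $C$, $s_0$, a smooth function $\psi_1\le-1$ and, for each $s\ge s_0$, a weight $\varpi$ on $Q$, all independent of $i$, such that
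\begin{equation}\label{carl}
\iint\theta^\eta\varpi u^2+\iint_{\omega_1}\big(\theta|\nabla u|^2+\theta^3u^2\big)\varpi
\le C\iint\varpi\,|u_t-L_iu|^2+C\iint_{\omega_0}\theta^3\varpi u^2
\end{equation}
for every $i$ and every $u\in\cY_i$. The weight satisfies $e^{-C\theta}\le\varpi\le2e^{-2\theta}$ in $Q$, and $\varpi=e^{2\theta\psi_1}$ on $(0,T)\times\omega_1$.
\end{theorem}

\begin{proof}
Condition \eqref{cond} implies $\kappa_i<\gamma_i\le2$. So we can choose $k$ with $\max_i\kappa_i<k<\min(2,\min_i\nu_i)$. Take $x_1$, $\eta$ and $m$ so that Proposition~\ref{prop:bdry} applies to every $L_i$, and so that $\{x\le x_1\}$ does not meet $\overline{\omega_1}$.

Let $3d>0$ be the minimum of $\sigma$ on $Z_0=\{x_1/2\le x\le x_1\}$. Choose $x_2<x_1/2$ so that $\sigma\le d$ on $Z_1=\{x_2/2\le x\le x_2\}$. Let $\chi_0$ and $\chi_1$ be smooth functions with values in $[0,1]$ such that
\begin{itemize}
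\item $\chi_0=1$ on $\{x\le x_1/2\}$ and $\chi_0=0$ outside $\{x\le x_1\}$;
\item $\chi_1=0$ on $\{x\le x_2/2\}$ and $\chi_1=1$ outside $\{x\le x_2\}$.
\end{itemize}
Take $\lambda$ so large that Proposition~\ref{prop:int} applies to every $L_i$ with $\mathcal K=\supp\chi_1$, and that $e^{2\lambda d}+1/k\le e^{3\lambda d}$. For a large constant $c_1$, set
\[
\psi_0=\frac{x^k}k+e^{2\lambda d}-c_1,\qquad\psi_1=e^{\lambda\sigma}-c_1,\qquad
\varpi=\chi_0^2e^{2\theta\psi_0}+\chi_1^2e^{2\theta\psi_1}.
\]
Then $\psi_0\le\psi_1$ on $Z_0$, and $\psi_1\le\psi_0$ on $Z_1$.

Add \eqref{carlb} for $\chi_0u$ to \eqref{carli} for $\chi_1u$. The commutators with the cut-offs contribute at most
\[
C\iint_{Z_0}\big(u^2+E_i(u)\big)e^{2\theta\psi_0}+C\iint_{Z_1}\big(u^2+E_i(u)\big)e^{2\theta\psi_1}.
\]
Since $\chi_1=1$ on $Z_0$, the left side of \eqref{carli} absorbs the first term for large $s$. Since $\chi_0=1$ on $Z_1$, the left side of \eqref{carlb} absorbs the second. This proves \eqref{carl}.
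\end{proof}

For $U\in\cY$, let $\mathcal I(U)$ be the sum of the left sides of \eqref{carl} for $U_1,\dots,U_n$.

\begin{corollary}\label{cor:sys}
Under the assumptions of Theorem~\ref{thm:carleman}, if $s$ is large in terms of $\|B\|_\infty$, every solution $U\in\cY$ of \eqref{adj} satisfies
\[
\mathcal I(U)\le C\iint_{\omega_0}\theta^3\varpi|U|^2 .
\]
\end{corollary}

\begin{proof}
Sum \eqref{carl} over $i$. The coupling terms contribute at most $C\|B\|_\infty^2\iint\varpi|U|^2$, which $\iint\theta^\eta\varpi|U|^2$ absorbs.
\end{proof}

\section{Observability and null controllability}

To act with one force we need the usual condition on the coupling. We assume that there are a nonempty open set $\omega_1\Subset\omega$ and $b_0>0$ such that, on $(0,T)\times\omega_1$,
\begin{equation}\label{coupling}
b_{ij}=0\ \text{ for }i>j+1,\qquad\text{and for each }i<n\text{ either }b_{i+1,i}\ge b_0\text{ or }b_{i+1,i}\le-b_0 .
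\end{equation}
Nothing is required of $B$ outside $\omega_1$. For $n=2$ this is the sign condition on $b_{21}$ used in \cite{source}, and for $n=1$ it is void.

Assume \eqref{cond}. Fix $\omega_0\Subset\omega_1$, and fix $s$ so that Corollary~\ref{cor:sys} holds and $\theta\ge1$. Put
\[
\mathcal N_i(l,O)=\iint_O\theta^l\varpi\,(U_1^2+\dots+U_i^2).
\]
The next lemma is the local energy argument of \cite{GT}.

\begin{lemma}\label{lem:elim}
Assume \eqref{coupling}. Let $1\le i<n$, $l\ge0$ and $O\Subset O'\Subset\omega_1$. There is $l'$ such that, for every $\eps>0$, the solutions $U\in\cY$ of \eqref{adj} satisfy
\[
\mathcal N_{i+1}(l,O)\le\eps\,\mathcal I(U)+C_\eps\,\mathcal N_i(l',O').
\]
\end{lemma}

\begin{proof}
Take $O\Subset O''\Subset O'$ and a nonnegative $\chi\in C_c^\infty(O'')$ equal to $1$ on $O$. Let $\phi=\chi\theta^l\varpi$. Then $|\phi_t|+|\nabla\phi|+|\nabla^2\phi|\le C\theta^{l+2}\varpi$. Multiply equation $i$ of \eqref{adj} by $\phi U_{i+1}$ and equation $i+1$ by $\phi U_i$. Adding and integrating, we get
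\begin{multline*}
\iint\check b_{i+1,i}\,\phi U_{i+1}^2=\iint\Big[\phi_tU_iU_{i+1}-E_i(U_i,\phi U_{i+1})-E_{i+1}(U_{i+1},\phi U_i)\\
-\phi U_{i+1}\sum_{j\le i}\check b_{ji}U_j-\phi U_i\sum_j\check b_{j,i+1}U_j\Big].
\end{multline*}
Every term on the right contains $\nabla U_i$ or one of $U_1,\dots,U_i$. By \eqref{coupling} and Young's inequality, with $l''=2l+4$,
\[
\mathcal N_{i+1}(l,O)\le\frac\eps2\,\mathcal I(U)+C_\eps\,\mathcal N_i(l'',O'')+C_\eps\iint_{O''}\theta^{l''}\varpi|\nabla U_i|^2 .
\]
Now let $\tilde\phi=\tilde\chi\theta^{l''}\varpi$, where $\tilde\chi\in C_c^\infty(O')$ is nonnegative and equal to $1$ on $O''$. Multiplying equation $i$ by $\tilde\phi U_i$ gives, for any $\eps'>0$,
\[
\iint\tilde\phi E_i(U_i)=\iint\Big[\tfrac12(\tilde\phi_t+L_i\tilde\phi)U_i^2-\tilde\phi U_i\sum_j\check b_{ji}U_j\Big]
\le\eps'\mathcal I(U)+C_{\eps'}\,\mathcal N_i(2l'',O').
\]
It remains to choose $\eps'$ small in terms of $\eps$.
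\end{proof}

\begin{theorem}\label{thm:obs}
Assume \eqref{structure}, \eqref{cond} and \eqref{coupling}, and let $T>0$. Every solution of \eqref{adj} with $U(0)\in L^2(\Omega)^n$ satisfies
\[
\int_\Omega|U(T)|^2\le C\iint_\omega U_1^2 .
\]
The constant depends on $B$ only through $\|B\|_\infty$, $b_0$ and $\omega_1$.
\end{theorem}

\begin{proof}
By density and Proposition~\ref{prop:wp} we may assume that $U\in\cY$. Corollary~\ref{cor:sys} says that $\mathcal I(U)\le C\mathcal N_n(3,\omega_0)$. Apply Lemma~\ref{lem:elim} for $i=n-1,\dots,1$, along an increasing chain of open sets between $\omega_0$ and $\omega_1$. This gives $\mathcal I(U)\le C\mathcal N_1(l,\omega_1)$ for some $l$.

The function $\theta^l\varpi$ is bounded, and $\theta^\eta\varpi$ is bounded below for $T/4\le t\le3T/4$. Hence
\[
\int_{T/4}^{3T/4}\!\!\int_\Omega|U|^2\le C\iint_\omega U_1^2 .
\]
The energy inequality $\|U(T)\|\le e^{T\|B\|_\infty}\|U(t)\|$ finishes the proof.
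\end{proof}

The duality between observability and controllability gives our first main result.

\begin{theorem}\label{thm:null}
Assume \eqref{structure}, \eqref{cond} and \eqref{coupling}. Then \eqref{sys}--\eqref{sys0} is null controllable in any time $T>0$, with $\|h\|_{L^2(Q)}\le C\|u_0\|_{L^2(\Omega)}$.
\end{theorem}

\section{Lack of null controllability above the threshold}

In this section we assume that a component $\Gamma_0$ of $\Gamma$ is the torus $\T^{N-1}$, and that in its collar $J$ is constant and the $L_i$ are given by \eqref{model}. Besides the cylinder $(0,1)\times\T^{N-1}$, every smooth plane domain carries such operators: replacing $x$ by $\int_0^xJ$ makes the Jacobian constant. Sets such as $\{x<\eps\}$ refer to this collar. Our functions depend on only one tangential variable, which we call $y$. We write $P_i=\partial_t-L_i$ and $P=\partial_t-\cL$.

\begin{theorem}\label{thm:neg}
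Suppose that $\max_i\kappa_i>\min_i\nu_i$ on $\Gamma_0$. Let $B_0$ be a bounded matrix on $(0,\infty)\times\Omega$ that vanishes on a fixed neighbourhood of $\Gamma_0$, and let $\eps>0$. Then there is a real matrix $B_1$, smooth in $(0,\infty)\times\Omega$, supported in $\{x<\eps\}$ and with $\|B_1\|_\infty\le\eps$, such that the system
\begin{equation}\label{full}
\partial_tu-\cL u+(B_0+B_1)u=1_\omega H,\qquad H\in L^2(Q)^n,
\end{equation}
is not null controllable for any $T>0$ and any $\omega\Subset\Omega$.
\end{theorem}

In particular, one force does not suffice, even if $B_0$ satisfies \eqref{coupling}. The theorem rests on the following approximate solutions.

\begin{proposition}\label{prop:quasi}
Suppose that $\max_i\kappa_i>\min_i\nu_i$ on $\Gamma_0$. For all $T>0$ and $\eps\in(0,x_0)$ there are real functions $U\in\cY$ and $S\in L^2(Q)^n$, vanishing outside $\{x<\eps\}$, such that
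\[
\|U(T)\|_{L^2(\Omega)}=1,\qquad\|S\|_{L^2(Q)}\le\eps,\qquad|PU-S|\le\eps|U|\quad\text{in }Q .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Choose $\eps_1<\min(\eps,x_0)$ so that $B_0=0$ on $\{x<\eps_1\}$. Given $\eps_l$, let $U^l$ and $S^l$ be given by Proposition~\ref{prop:quasi} for the time $l$ and the parameter $\eps_l$. Consider the matrix
\[
V=-(PU^l-S^l)(U^l)^{\mathsf T}/|U^l|^2,
\]
set equal to zero where $U^l=0$. It has norm at most $\eps_l$, and $(P+V)U^l=S^l$. By truncation, mollification and dominated convergence we find a smooth matrix $V_l$, compactly supported in $(0,l)\times\{0<x<\eps_l\}$, with
\[
\|V_l\|_\infty\le\eps_l,\qquad\|(P+V_l)U^l\|_{L^2}\le2\eps_l .
\]
Then choose $\eps_{l+1}\le\eps_l/2$ so that $V_l=0$ on $\{x\le\eps_{l+1}\}$, and so that the $L^2$ norm of $U^l$ on $(0,l)\times\{x\le\eps_{l+1}\}$ is at most $1$.

Set $B_1(t)=\sum_lV_l(l-t)^{\mathsf T}$ and $B=B_0+B_1$. The terms of the sum have disjoint supports. Let $Z^l(t)=U^l(l-t)$. On the support of $Z^l$, the matrices $B_0$ and $V_j$ with $j<l$ vanish. The terms with $j>l$ contribute at most $\eps_l$ in $L^2$. Hence, for $l\ge T$,
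\begin{equation}\label{viol}
\|Z^l(0)\|=1,\qquad\|\partial_tZ^l+\cL Z^l-B^{\mathsf T}Z^l\|_{L^2(Q)}\le3\eps_l .
\end{equation}
Moreover $Z^l=0$ on $(0,T)\times\omega$ for large $l$.

Suppose that \eqref{full} is null controllable in time $T$. By the closed graph theorem the controls can be chosen with $\|H\|\le C\|u_0\|$. Take $u_0=Z^l(0)$, so that $\|u\|_{L^2(Q)}\le C$ uniformly in $l$. Testing \eqref{full} with $Z^l$ gives
\[
1=-\iint u\cdot\big(\partial_tZ^l+\cL Z^l-B^{\mathsf T}Z^l\big).
\]
By \eqref{viol} the right side tends to zero, a contradiction.
\end{proof}

The rest of this section proves Proposition~\ref{prop:quasi}. Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

If $\beta_j>0$, let $\phi_j>0$ be the ground state of $-\partial_\xi(\xi^{\alpha_j}\partial_\xi)+\xi^{\beta_j}$ on $(0,\infty)$, and let $\lambda_j$ be its eigenvalue; see Appendix 2. By scaling, for every integer $p\ge1$ the function
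\begin{equation}\label{ground}
\exp\big(-\lambda_jp^{\gamma_j/\kappa_j}t\big)\,\phi_j(p^{1/\kappa_j}x)\cos py
\end{equation}
is annihilated by $P_j$.

Suppose first that $\kappa_j>\gamma_j$ for some $j$. Then $\beta_j>0$, and one equation is enough, as in \cite{BCG}. Multiply \eqref{ground} by $\chi(2x/\eps)$. By Lemma~\ref{lem:ode} the error is $O(e^{-cp})$, while the norm at time $T$ is at least $e^{-o(p)}$. After normalization this proves the proposition.

We may thus assume that $\kappa_j\le\gamma_j\le\nu_j$ for all $j$. After relabelling the equations,
\[
\nu_2<\kappa_1\le\gamma_1 .
\]
Only the first two components of $U$ will be nonzero. Let $q$ be a large integer, and put
\[
\delta=q^{-1/\kappa_1},\qquad K=\delta^{-(\kappa_1-\nu_2)/7},\qquad\xi=x/\delta .
\]
Then $K^6\delta^{-\nu_2}=q/K$ and $K=o(q)$. Every fixed power of $1/\delta$ is $e^{o(K)}$.

We use the variables $(t,r,y)$, where $r=x^{\gamma_2}$. We denote by $|w|_l$ the sum of the absolute values of the derivatives of $w$ of order at most $l$ in these variables. For fixed $R$, the coefficients of $P_i$ and $E_i$ and their derivatives are bounded by powers of $1/\delta$ on $\{1\le\xi\le2R\}$. If $\beta_2=0$, this also holds for $P_2$ and $E_2$ on $\{0\le\xi\le2R\}$, because then
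\begin{equation}\label{rvar}
L_2=\gamma_2^2\,r\partial_r^2+\gamma_2\partial_r+\partial_y^2,\qquad E_2(w)=\gamma_2^2\,rw_r^2+w_y^2 .
\end{equation}

The first lemma holds the second component in the layer $x\lesssim\delta$, at a decay rate that is $o(q)$.

\begin{lemma}\label{lem:host}
There are smooth functions $\ell(t)$ and $v(t,x,y)$ with the following properties. We have $|\ell(0)|\le C$, $0\le\ell'\le Cq/K$ and $|\ell''|\le Cq/K$, and each derivative of $\ell$ is bounded by a power of $1/\delta$. There are constants $c,C>0$ such that, for every fixed $R\ge1$ and all large $q$, the function $\chi(\xi/R)v$ belongs to $\cY_2$, and:
\begin{enumerate}
\item[(i)] $|e^\ell v|_4\le\exp(-cK\xi^{\kappa_2})$ for $1\le\xi\le2R$.
\item[(ii)] $e^\ell(|v|+|v_r|+|v_y|)\ge e^{-CK}$ for $1\le\xi\le2$.
\item[(iii)] If $\beta_2>0$, then $P_2v=0$. If $\beta_2=0$, then on $\{0\le\xi\le R\}$ we have $|e^\ell v|_4\le e^K$ and $|e^\ell P_2v|_2\le e^{-K^2/8}$. In this region, $e^\ell(|v|+|v_y|)\ge e^{-C_RK}$ on the support of $P_2v$.
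\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The case $\beta_2>0$.} Let $v$ be \eqref{ground} with $j=2$ and $p=\lceil K\delta^{-\kappa_2}\rceil$, and let $\ell=\lambda_2p^{\gamma_2/\kappa_2}t$. Since $\gamma_2/\kappa_2<2$, we have $\ell'\le CK^2\delta^{-\gamma_2}\le Cq/K$. The number $px^{\kappa_2}$ lies between $K\xi^{\kappa_2}$ and $2K\xi^{\kappa_2}$. Thus (i) and (ii) follow from \eqref{ode1}, the higher derivatives of $\phi_2$ being estimated from its equation.

\emph{The case $\beta_2=0$.} Write $\gamma=\gamma_2$. As $2\gamma<\kappa_1\le2$, we have $\alpha_2>1$. No ground state is available. We use Gaussian profiles instead, and replace each by a new one before it spreads. Put
\[
h=\delta^\gamma/K,\qquad p_0=\lceil K^2/h\rceil,\qquad p_j=p_0-j\quad(0\le j\le\lceil T/h\rceil).
\]
For large $q$ we have $p_j\ge p_0/2$ and $p_0^2\le Cq/K$.

Let $\ell_j$ be the affine function of slope $p_j^2$ determined by $\ell_0(0)=0$ and by $\ell_j=\ell_{j+1}$ at $t=(j+\frac12)h$. The concave function $\ell_*=\min_j\ell_j$ equals $\ell_j$ for $|t/h-j|\le\frac12$. Its slope jumps by amounts between $p_0-1$ and $2p_0$, at points spaced by $h$. Let $\ell$ be the convolution of $\ell_*$ with an even nonnegative mollifier of width $1/p_0$. Then $|\ell-\ell_*|\le C$, $0\le\ell'\le p_0^2$ and $|\ell^{(l)}|\le C_lp_0^l$ for $l\ge2$. So $\ell$ has the stated properties.

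With $t_j=t/h-j+2$, define
\[
\mathcal G_j=t_j^{-1/\gamma}\exp\Big(-\frac{r}{\gamma^2ht_j}\Big)=t_j^{-1/\gamma}\exp\Big(-\frac{K\xi^\gamma}{\gamma^2t_j}\Big),\qquad 1\le t_j\le3 .
\]
By \eqref{rvar}, the function $e^{-\ell_j}\mathcal G_j\cos p_jy$ is annihilated by $P_2$. Take a smooth $\chi_*$ with values in $[0,1]$, equal to $1$ on $[-\frac23,\frac23]$ and supported in $[-\frac34,\frac34]$. Set
\[
v=\sum_jv_j\cos p_jy,\qquad v_j=\chi_*(t/h-j)\,e^{-\ell_j}\mathcal G_j\ge0 .
\]
This is a smooth function of $(t,r,y)$ up to $r=0$, so $\chi(\xi/R)v\in\cY_2$ by (F2) and \eqref{rvar}. At any time at most two terms are present. Since $\ell-\ell_j\le C$ and $\gamma\ge\kappa_2$, we obtain (i) and the first bound in (iii).

The error $P_2v$ comes only from $\chi_*'$. If $t\in[0,T]$ and $\frac23\le|t/h-j|\le\frac34$, then
\[
\ell_j(t)-\ell_*(t)\ge(p_0-1)h/6\ge K^2/7 .
\]
This gives the second bound in (iii). At any time, the index $j'$ nearest to $t/h$ satisfies
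\begin{equation}\label{dom}
e^\ell v_{j'}\ge c\exp(-K\xi^\gamma/\gamma^2).
\end{equation}
On the support of $P_2v$, the other term of $e^\ell v$ and its $y$-derivative are at most $e^{-K^2/8}$. This gives the last bound in (iii).

It remains to prove (ii), where the two terms may be comparable. Let $j\le t/h\le j+1$, and put $\mathsf m=|v|+|v_r|+|v_y|$. We have
\[
-\gamma^2h\,v_r=t_j^{-1}v_j\cos p_jy+t_{j+1}^{-1}v_{j+1}\cos p_{j+1}y,\qquad t_{j+1}^{-1}-t_j^{-1}\ge\tfrac16 .
\]
Combining this with the formula for $v$, we get
\begin{equation}\label{sep}
v_j|\cos p_jy|+v_{j+1}|\cos p_{j+1}y|\le C\mathsf m .
\end{equation}
The integers $p_j$ and $p_{j+1}$ have opposite parities. So the zeros of the two cosines are at distance at least $\pi/(2p_jp_{j+1})$ from each other, and
\[
|\cos p_jy|+|\cos p_{j+1}y|\ge1/p_j .
\]
Hence $\min(v_j,v_{j+1})\le Cp_0\mathsf m$. Suppose that the minimum is $v_{j+1}$; the other case is symmetric. The formula for $v_y$ gives $v_j|\sin p_jy|\le\mathsf m+2v_{j+1}$. With \eqref{sep} we conclude that $v_j+v_{j+1}\le Cp_0\mathsf m$. Now (ii) follows from \eqref{dom}.
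\end{proof}

Real solutions have zeros, and at these zeros a small error cannot be written as a bounded potential times the solution. The next lemma corrects the error so that it vanishes there. Corrections of this kind are classical in non-uniqueness constructions \cite{Hor}.

\begin{lemma}\label{lem:corr}
Let $i\in\{1,2\}$, and let $a\ge1$ and $R$ be fixed. Let $F$ be smooth and supported in $\{1\le\xi\le2R\}$, or in $\{0\le\xi\le2R\}$ if $i=2$ and $\beta_2=0$. Let $w$ be smooth near $\supp F$, and put $D=E_i(w)+w^2$. Suppose that on $\supp F$
\[
|e^\ell w|_3\le e^{aK},\qquad e^{2\ell}D\ge e^{-aK},\qquad|e^\ell F|_2\le e^{-10aK}.
\]
Then, for large $q$, the function $\zeta=Fw^2/(2D)$ satisfies
\[
|\zeta|+|F+P_i\zeta|\le e^{-K}|w|\quad\text{on }\supp F,
\]
and the left side vanishes elsewhere.
\end{lemma}

\begin{proof}
Let $b=F/(2D)$, so that $\zeta=bw^2$ and $F-2bE_i(w)=2bw^2$. Leibniz's rule gives
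\[
F+P_i\zeta=w\,\big[\,wP_ib+2bP_iw-4E_i(b,w)+2bw\,\big].
\]
We have $|e^{2\ell}D|_2\le e^{(2a+o(1))K}$, and so $|(e^{2\ell}D)^{-1}|_2\le e^{(7a+o(1))K}$. Hence $|e^{-\ell}b|_2\le e^{(-3a+o(1))K}$. The bracket and the product $bw$ are bilinear in $(b,w)$. The factors $e^{\pm\ell}$ therefore cancel in them, at the price of a factor $\ell'=e^{o(K)}$. Both are at most $e^{(-2a+o(1))K}$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:quasi}]
\emph{Step 1: the first component.} Let $\Psi(\xi,\mu)$ be given by Lemma~\ref{lem:ode} for the exponents $(\alpha_1,\beta_1)$ and $\xi_0=1$. Put $\mu(t)=\delta^{\gamma_1}\ell'(t)$. Since $\kappa_1\le\gamma_1$, we have $0\le\mu\le C/K\le\frac12$. For a constant $M$ to be fixed, define for $\xi\ge1$
\[
u=e^{-\ell(t)-MK}\,\Psi(\xi,\mu(t))\cos qy .
\]
As $q^2x^{\beta_1}=\delta^{-\gamma_1}\xi^{\beta_1}$, equation \eqref{ode} gives $L_1u=-\ell'u$. Therefore $P_1u=\mu'(\partial_\mu\log\Psi)\,u$. By \eqref{ode2}, for $1\le\xi\le1/\delta$,
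\begin{equation}\label{tail}
|P_1u|\le C\,\delta^{\gamma_1}\frac qK\,\delta^{\kappa_1-\gamma_1}\log\frac1\delta\,|u|=\frac CK\log\frac1\delta\,|u|=o(1)|u| .
\end{equation}

\emph{Step 2: gluing.} For a constant $R>6$ to be fixed, let
\[
U^0=(u^0,v^0)=\big((1-\chi(\xi))u,\ \chi(\xi/R)v\big).
\]
Then $P_1u^0=(1-\chi(\xi))P_1u+F_1$ and $P_2v^0=F_2+F_3$, where $F_1$ is the commutator term and
\[
F_2=\chi(2\xi/R)P_2v,\qquad F_3=(1-\chi(2\xi/R))P_2v^0 .
\]
We apply Lemma~\ref{lem:corr} to each of the three errors.

The error $F_1$ is supported in $\{1\le\xi\le2\}$, and $|e^\ell F_1|_2\le e^{-(M-1)K}$. Take $i=1$ and $w=v$. By Lemma~\ref{lem:host}(i) and (ii), the conditions on $w$ hold with some $a$ independent of $M$ and $R$. We fix $M=10a+1$.

The error $F_3$ is supported in $\{R/2\le\xi\le2R\}$. Take $i=2$ and $w=u$. The function $\Psi$ is smooth and positive on $[1,2R]\times[0,\frac12]$, so the conditions on $w$ hold with $a=2M+1$ for large $q$. By Lemma~\ref{lem:host}(i),
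\[
|e^\ell F_3|_2\le\exp\big(-(c(R/2)^{\kappa_2}-1)K\big).
\]
We fix $R$ so that $c(R/2)^{\kappa_2}-1\ge10(2M+1)$.

The error $F_2$ is supported in $\{\xi\le R\}$ and vanishes if $\beta_2>0$. If $\beta_2=0$, take $i=2$ and $w=v$. By Lemma~\ref{lem:host}(iii), all the conditions hold with $a=2C_R+1$ for large $q$, because $K^2/K\to\infty$.

Let $\zeta_1,\zeta_2,\zeta_3$ be the corrections attached to $F_1,F_2,F_3$, and put
\[
\tilde U=(u^0+\zeta_1,\ v^0+\zeta_2+\zeta_3).
\]
In each case $w$ coincides with a component of $U^0$ on the support of the error. Hence $|\tilde U-U^0|\le3e^{-K}|U^0|$. With \eqref{tail}, we obtain
\begin{equation}\label{pointwise}
|P\tilde U|\le o(1)|U^0|\le o(1)|\tilde U|\qquad\text{for }0<x\le x_0 .
\end{equation}

\emph{Step 3: the outer cut-off.} Let $U=\chi(2x/\eps)\tilde U$ and $S=PU-\chi(2x/\eps)P\tilde U$. The first component of $U$ and the correction $\zeta_3$ vanish near $\Gamma$. The correction $\zeta_2$ occurs only if $\beta_2=0$, and it is smooth in $(t,r,y)$. So $U\in\cY$, by (F2) and Lemma~\ref{lem:host}. By \eqref{pointwise}, $|PU-S|\le\eps|U|$ for large $q$.

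The function $S$ is supported in $\{\eps/2\le x\le\eps\}$, where $\tilde U=(u,0)$ and $\xi^{\kappa_1}\ge(\eps/2)^{\kappa_1}q$. By \eqref{ode1}, $\|S\|_{L^2(Q)}\le Ce^{-c_\eps q}$. On the other hand, the first component of $U$ equals $u$ for $2\le\xi\le3$. Thus
\[
\|U(T)\|_{L^2(\Omega)}\ge c\,\delta^{1/2}e^{-\ell(T)-MK}\ge e^{-o(q)} .
\]
Divide $U$ and $S$ by $\|U(T)\|$ and take $q$ large.
\end{proof}

\begin{remark}
Suppose that $\kappa_i>\nu_j$ for some $i$ and some $j$ with $\beta_j>0$. Then $U$ and $S$ are an exponential in $t$ times functions of $(x,y)$. So the matrix $B_1$ in Theorem~\ref{thm:neg} can be taken independent of time.
\end{remark}

\section{Appendix 1}

We prove \eqref{basic}. We have $F=L^+z+L^-z$, where
\[
L^+z=-Lz-(W+\Phi_t)z,\qquad L^-z=z_t+2Xz+(L\Phi)z .
\]
In both applications $e^\Phi\le Ce^{-\theta}$, and the coefficients below are bounded by powers of $\theta$. By (F1), $z\in\cY$, and no term arises at $t=0$ or $t=T$. In particular $\iint z_tLz=0$. The vector field $X$ has divergence $L\Phi$. Hence
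\begin{align}
-2\iint Lz\,Xz&=\iint\big[\cQ(z)-(L\Phi)E(z)\big],\label{id1}\\
-\iint bz\,Lz&=\iint\big[bE(z)+zE(z,b)\big],&&b=L\Phi+f,\label{id2}\\
\iint cz\,L^-z&=-\iint\big(\tfrac12c_t+Xc\big)z^2,&&c=f-W-\Phi_t .\label{id3}
\end{align}

These identities are clear if $u$ vanishes near $\Gamma$. In the setting of Proposition~\ref{prop:bdry}, the function $b$ is smooth up to $x=0$. So $bz\in\cH$ by (F1), and \eqref{id2} is the definition of $L$. For \eqref{id1} and \eqref{id3}, integrate by parts with $\chi_\eps X$ in place of $X$. Here $\chi_\eps(x)$ vanishes for $x\le\eps$, equals $1$ for $x\ge2\eps$, and has $x\chi_\eps'$ bounded. This is legitimate because $z(t)\in H^2_{\rm loc}(\Omega)$. As $X=xg\,\partial_x$, the additional terms are multiples of
\[
xg\chi_\eps'\,pz_x^2,\qquad xg\chi_\eps'\,E(z),\qquad xg\chi_\eps'\,cz^2 .
\]
They are supported in $\{x\le2\eps\}$ and dominated by a fixed integrable function, so they disappear as $\eps\to0$.

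Add \eqref{id1}--\eqref{id3} and the term $-\iint f(W+\Phi_t)z^2$. Since $X\Phi_t=\frac12W_t$, we find that the left side of \eqref{basic} equals
\[
\iint L^+z\,L^-z+\iint fzF .
\]
The inequality $L^+z\,L^-z\le\frac14F^2$ gives \eqref{basic}.

\section{Appendix 2}

Let $0\le\alpha<2$ and $\beta\ge0$, and define $\gamma$ and $\kappa$ by \eqref{exponents}.

\begin{lemma}\label{lem:ode}
Let $\xi_0\ge1$ and $0\le\mu\le\xi_0^\beta/2$. The problem
\begin{equation}\label{ode}
(\xi^\alpha\Psi')'=(\xi^\beta-\mu)\Psi,\qquad\Psi(\xi_0)=1,\qquad\int_{\xi_0}^\infty\big(\xi^\alpha\Psi'^2+\xi^\beta\Psi^2\big)<\infty,
\end{equation}
has a unique solution $\Psi(\xi,\mu)$. It is positive and smooth in both variables. For $\xi\ge\xi_0$,
\begin{gather}
\tfrac12\,\xi^{\kappa-1}\le-\Psi'/\Psi\le C\xi^{\kappa-1},\label{ode1}\\
|\partial_\mu\log\Psi|\le C\int_{\xi_0}^\xi r^{\gamma-\kappa-1}\,dr,\label{ode2}
\end{gather}
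where $C$ depends only on $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Since $\alpha<2$, functions of bounded support are dense in the energy space. The Lax--Milgram lemma gives existence, uniqueness and analytic dependence on $\mu$. Testing with the negative part gives $\Psi\ge0$, and uniqueness for the Cauchy problem gives $\Psi>0$. The function $\xi^\alpha\Psi'$ is increasing and $\Psi\in L^2$, so $\Psi'<0$.

The positive function $w=-\xi^{1-\kappa}\Psi'/\Psi$ solves
\[
w'=\xi^{\kappa-1}\big(w^2-1+\mu\xi^{-\beta}\big)-\frac{\alpha+\beta}{2\xi}\,w .
\]
If $w\le\frac12$ at some point, then $w'\le-\frac14\xi^{\kappa-1}$ from there on, and $w$ reaches zero. If $w\ge C$ at some point, with $C$ large, then $w'\ge\frac12\xi^{\kappa-1}w^2$ from there on, and $w$ blows up at a finite point. Both are impossible, which proves \eqref{ode1}.

Green's formula for $\Psi$ and $\partial_\mu\Psi$, and multiplication of \eqref{ode} by $\Psi$, give respectively
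\[
\xi^\alpha\Psi^2\,\partial_\mu\frac{\Psi'}{\Psi}=\int_\xi^\infty\Psi^2,\qquad
\frac{\xi^\beta}2\int_\xi^\infty\Psi^2\le-\xi^\alpha\Psi\Psi' .
\]
Hence $0\le\partial_\mu(\Psi'/\Psi)\le C\xi^{\kappa-\beta-1}$. As $\kappa-\beta=\gamma-\kappa$, integration gives \eqref{ode2}.
\end{proof}

If $\beta>0$, the Friedrichs extension of $-\partial_\xi(\xi^\alpha\partial_\xi)+\xi^\beta$ in $L^2(0,\infty)$ has compact resolvent. At infinity this is due to the potential. Near zero it follows, after a cut-off, from Hardy's inequality $\int\xi^{\alpha'-2}\phi^2\le C\int\xi^{\alpha'}\phi'^2$ with $\max(1,\alpha)<\alpha'<2$. So there is a positive ground state $\phi$, with eigenvalue $\lambda>0$. For large $\xi$ it is a multiple of a solution of \eqref{ode} with $\mu=\lambda$, and it satisfies \eqref{ode1}.

\section{Conclusion}

In dimension at least two, the need for a common Carleman weight noticed in \cite{source} reflects a real obstruction. When $\max\kappa_i<\min\nu_i$, a common weight exists on every smooth domain and one force controls the system. When $\max\kappa_i>\min\nu_i$, a small coupling can make the model system uncontrollable, so no common weight exists in general. Three questions remain outside this paper. We have not treated the case of equality. We have built the counterexample only for operators that are flat near a boundary component. Finally, the construction uses a tangential variable, and it says nothing about systems on an interval.

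\end{document}
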